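\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcounter{theo}
\newtheorem{thr}{Theorem}
\newtheorem{lmm}[theo]{Lemma}
\newtheorem{prp}[theo]{Proposition}
\newtheorem{rmrk}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pm}{\mathbb{P}_{\sigma}}
\newcommand{\Wm}{\mathbb{W}_{\sigma}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ZZ}{\mathcal{Z}_{\sigma^2}}
\newcommand{\M}{\mathscr{M}_{\sigma^2}}
\newcommand{\Mt}{\widetilde{\mathscr{M}}_{\sigma^2}}
\newcommand{\Minf}{\mathscr{M}^{\infty}_{\varkappa^2}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Lin}{\mathsf{L}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\eps}{\varepsilon}
\renewcommand*{\d}{\mathop{}\!\mathrm{d}}

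\title{A Short Proof of the High-Temperature Limit\\ of the Schwarzian Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Losev proved that at high temperature the Schwarzian measure on the circle converges
locally to the integral of an exponentiated two-sided Brownian motion.
We give a short proof of this theorem which uses no correlation functions and no
tightness estimates.
The main observation is that a M\"obius-invariant event which is unlikely for the plain
Brownian bridge is also unlikely for the Schwarzian measure, uniformly over temperatures
above one.
The local limit then follows from a weak law of large numbers.
The same observation gives Losev's description of the large-scale limit in terms of
functions with at most three jumps.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

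The Schwarzian Field Theory is a model of a random reparametrisation of the circle,
considered up to M\"obius transformations.
Physicists study it in connection with the SYK model and Jackiw--Teitelboim gravity;
see \cite{SW} and the references there.
Bauerschmidt, Losev and Wildemann \cite{BLW} constructed it as a finite measure,
completing a proposal of Belokurov and Shavgulidze \cite{BS1,BS2}.
Its correlation functions were computed in \cite{LCorr} and its low-temperature behaviour
was described in \cite{LLDP}.
Goncharov and Sun \cite{GS} have extended the construction to decorated surfaces.

\medskip

The high-temperature limit was found by Losev \cite{LHigh}, and we know of no other proof
of his results.
His proof of the local limit starts from the exact correlation functions of \cite{LCorr}.
It identifies the limit through a uniqueness theorem for correlation functions on the line.
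It obtains tightness from exponential moment bounds, a dyadic chaining argument and a
characterisation of H\"older continuity by cross-ratios.

In this work we prove the same theorem without any of these ingredients.
We use only the definition of the measure, one explicit Laplace transform for the Brownian
bridge, and standard properties of Brownian motion.
No result of \cite{LHigh,LCorr,LLDP} is used.

\subsubsection{Probabilistic setting}

Let $\T=\R/\mathbb{Z}$.
The group $G=\PSL(2,\R)$ of M\"obius maps of the circle acts on $\Diff^1(\T)$ by
post-composition, and we put $\X=\Diff^1(\T)/G$.
Let $b$ be a standard Brownian bridge on $[0,1]$, extended periodically to $\R$, and let
$\Theta$ be an independent uniform point of $[0,1)$.
For $\sigma>0$ we denote by $\Wm$ the law of the random diffeomorphism
\begin{equation}\label{eqBridge}
\phi_\sigma(t)=\Theta+\frac{\int_0^t e^{\sigma b(u)}\d u}{\int_0^1 e^{\sigma b(u)}\d u}.
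\end{equation}
The Schwarzian measure $\M$ at temperature $\sigma^2$ is the quotient by $G$ of the
infinite $G$-invariant measure
\begin{equation}\label{eqUnquotiented}
\d\Mt(\phi)=\frac{1}{\sqrt{2\pi}\,\sigma}
\exp\Big\{\frac{2\pi^2}{\sigma^2}\,\En(\phi)\Big\}\d\Wm(\phi),
\qquad
\En(\phi)=\int_0^1\phi'(t)^2\d t;
\end{equation}
see Section~\ref{sectMeasure}.
We write $\ZZ=\M(\X)$ for its total mass and $\Pm=\ZZ^{-1}\M$ for the corresponding
probability measure on $\X$.

\subsection{Main results}

Theorems~\ref{thrLocal}--\ref{thrJumpsExist} are Theorems~1--3 of \cite{LHigh}.
Theorem~\ref{thrCompare} is the tool from which we deduce them.

\subsubsection{Local structure}

Each class $[\phi]\in\X$ has exactly one representative $\Phi_\phi$ with\footnote{In
\cite{LHigh} the third condition is printed as $\Phi'_\phi(1/2)=1/2$.
This is a misprint.
The quantity $\phi'(0)\phi'(1/2)/\sin^2\big(\pi[\phi(1/2)-\phi(0)]\big)$ is $G$-invariant,
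so the printed conditions cannot be met when it is less than $1/2$.
Condition \eqref{eqGauge} is the one under which the function $\tan(\pi\Phi_\phi)$ used in
that paper is finite on $(-1/2,1/2)$.}
\begin{equation}\label{eqGauge}
\Phi_\phi(0)=0,\qquad \Phi_\phi'(0)=1,\qquad \Phi_\phi(1/2)=1/2.
\end{equation}
We regard it as an increasing function on $\R$ and magnify it by a factor $\beta>0$:
\[
\F^\beta_\phi(t)=\beta\,\Phi_\phi(t/\beta),\qquad t\in\R .
\]
The space $C^1(\R)$ carries the topology of locally uniform convergence of functions and
their derivatives.
For $\varkappa>0$, the \emph{Schwarzian measure on the real line} $\Minf$ is the law of
\[
\Q_\xi(t)=\int_0^t e^{\xi(u)}\d u,
\]
where $\xi$ is a two-sided Brownian motion of variance $\varkappa^2$ with $\xi(0)=0$.

\begin{thr}\label{thrLocal}
Let $\sigma,\beta\to\infty$ with $\sigma^2/\beta\to\varkappa^2\in(0,\infty)$.
Then the law of $\F^\beta_\phi$ under $\Pm$ converges weakly to $\Minf$ on $C^1(\R)$.
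\end{thr}

\subsubsection{Global structure}

On the scale of the whole circle, a representative has at most three jumps, and each of
the numbers one, two and three occurs for a suitable representative.

\begin{thr}\label{thrJumpsBound}
Fix $\eps>0$ and $0=t_1<\dots<t_N<t_{N+1}=1$.
There is a Borel set $A\subset\X$ with $\Pm(A)\to1$ as $\sigma\to\infty$, such that every
representative $\phi$ of every class in $A$ satisfies $\phi(t_{j+1})-\phi(t_j)>\eps$ for at
most three indices $j$.
\end{thr}

\begin{thr}\label{thrJumpsExist}
For $k\in\{1,2,3\}$ and $\eta,\eps>0$, let $B_{k,\eta,\eps}\subset\X$ be the open set of
classes having a representative $\phi$ such that
\[
\phi(t_j+\eps)-\phi(t_j-\eps)>\tfrac1k-\eps,\qquad j=1,\dots,k,
\]
for some points $t_1,\dots,t_k\in\T$ at mutual distances greater than $\eta$.
There is a function $\rho>0$ with $\rho(\eta)\to0$ as $\eta\to0$ such that, for all
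$k,\eta,\eps$,
\[
\liminf_{\sigma\to\infty}\Pm(B_{k,\eta,\eps})>1-\rho(\eta).
\]
\end{thr}

\subsubsection{Comparison with the Brownian bridge}

For $A\subset\X$ we write $\Wm(A)$ for the probability that $[\phi_\sigma]\in A$.

\begin{thr}\label{thrCompare}
There is a non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ with
$\omega(\delta)\to0$ as $\delta\to0$ such that
\[
\Pm(A)\le\omega\big(\Wm(A)\big)
\qquad\text{for all $\sigma\ge1$ and all Borel sets $A\subset\X$.}
\]
\end{thr}

In Le Cam's terminology, $\Pm$ is contiguous to the image of $\Wm$ on $\X$ as
$\sigma\to\infty$.

\subsection{Ideas of the proofs}

Replace $\pi$ in the exponent of \eqref{eqUnquotiented} by a number $\alpha<\pi$.
The resulting measure is finite, and its density with respect to $\Wm$ is controlled by
H\"older's inequality.
After multiplication by an explicit constant, its image on $\X$ lies below $\Pm$.
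The missing mass is explicit too, and it tends to zero as $\alpha\to\pi$ \emph{uniformly in}
$\sigma\ge1$.
This proves Theorem~\ref{thrCompare}.

Contiguity transfers limits in probability, but not limits in law.
We therefore average a test function of $\F^\beta_\phi$ over all choices of the origin on
the circle.
By rotation invariance this does not change its expectation.
Under $\Wm$, the magnified pictures at two different origins are asymptotically
independent, so the average converges in probability to a constant.
This statement transfers to $\Pm$ and gives Theorem~\ref{thrLocal}.

\medskip

Several ingredients come from earlier work.
The regularisation by $\alpha<\pi$ is due to Belokurov and Shavgulidze \cite{BS1,BS2}.
Proposition~\ref{prpLaplace} and Lemma~\ref{lmmHaar}, including the use of Jensen's
inequality, are the ingredients of the computation of the partition function in \cite{BLW}.
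We prove both, so that nothing is left hidden in them.
Averaging over the origin is a standard device for local limits.
The idea of detecting jumps by cross-ratios and evaluating these by Laplace's method is
from \cite{LHigh}.
Our contribution is to notice that the regularisation is uniform in the temperature, and to
use it to reduce the high-temperature limit to the Brownian bridge.

\subsection{Organisation of the paper and notations}

Section~\ref{sectMeasure} recalls the definition of $\M$ and proves
Theorem~\ref{thrCompare}.
Section~\ref{sectLocal} proves Theorem~\ref{thrLocal}.
Section~\ref{sectGlobal}, which is not needed for Theorem~\ref{thrLocal}, proves
Theorems~\ref{thrJumpsBound} and~\ref{thrJumpsExist}.
The Appendix derives Proposition~\ref{prpLaplace} from classical formulae.

We identify $\phi\in\Diff^1(\T)$ with a lift, that is, a $C^1$ function on $\R$ with
$\phi'>0$ and $\phi(t+1)=\phi(t)+1$.
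We write $\phi^s=\phi(s+\cdot)$ for the rotation of the argument by $s$.
Rotations commute with $G$, so they act on $\X$.
The symbol $\E$ denotes expectation over Brownian paths and $\Theta$.

\section{Schwarzian measure on the circle}\label{sectMeasure}

\subsection{Definitions}

Every $g\in G$ is the map $w\mapsto(w-z)/(1-\bar zw)$ of the unit disk, for some
$z=re^{2\pi i\theta}$ with $r<1$, followed by a rotation by some $\theta'\in\T$.
As a map of $\T$ it has derivative
\[
g'(x)=P_r(x-\theta),
\qquad
P_r(x)=\frac{1-r^2}{|e^{2\pi ix}-r|^2}=\sum_{n\in\mathbb{Z}}r^{|n|}e^{2\pi inx}.
\]
The group $G$ is unimodular, and its Haar measure is the product of the hyperbolic area in
$z$ and the Lebesgue measure in $\theta'$:
\begin{equation}\label{eqHaar}
\d g=\frac{4r\d r}{(1-r^2)^2}\d\theta\d\theta'=\d u\d\theta\d\theta',
\qquad
u=\frac{1+r^2}{1-r^2}\in[1,\infty).
\end{equation}
By \cite[Theorem~1]{BLW}, the measure \eqref{eqUnquotiented} is $G$-invariant and has a
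finite quotient $\M$.
This means that for every Borel function $H\ge0$ on $\Diff^1(\T)$,
\begin{equation}\label{eqQuotient}
\int H\d\Mt=\int_{\X}\int_G H(g\circ\phi)\d g\,\d\M([\phi]).
\end{equation}
The normalisation of $\d g$ has no effect on $\Pm$.

We need one explicit formula.
It is \cite[Theorem~3]{BLW}, and a short proof is given in the Appendix.

\begin{prp}\label{prpLaplace}
For $\sigma>0$ and $0<\alpha<\pi$,
\[
\E\exp\Big\{\frac{2\alpha^2}{\sigma^2}\,\En(\phi_\sigma)\Big\}
=\frac{\alpha}{\sin\alpha}\,e^{2\alpha^2/\sigma^2}.
\]
\end{prp}

\subsection{Proof of Theorem~\ref{thrCompare}}

For $\lambda>0$ define a function on $\X$ by
\[
D_\lambda(\phi)=\lambda\int_G e^{-\lambda\En(g\circ\phi)}\d g .
\]

\begin{lmm}\label{lmmHaar}
For every $\phi$ we have $D_\lambda(\phi)\le1$, and $D_\lambda(\phi)\to1$ as $\lambda\to0$.
\end{lmm}

\begin{proof}
Put $v=\phi'\circ\phi^{-1}$.
This is a positive continuous function on $\T$ with $\int_\T\d x/v(x)=1$.
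By Parseval's identity $\int_\T P_r^2=u$, so $K_u=P_r^2/u$ is an even probability density
on $\T$.
Substituting $x=\phi(t)$ gives
\[
\En(g\circ\phi)=\int_\T P_r(x-\theta)^2\,v(x)\d x=u\,(K_u*v)(\theta).
\]
Hence, by \eqref{eqHaar} and with $y=\lambda u$,
\begin{equation}\label{eqD}
D_\lambda(\phi)=\int_\lambda^\infty\!\int_\T
\exp\big\{-y\,(K_{y/\lambda}*v)(\theta)\big\}\d\theta\d y .
\end{equation}
By Jensen's inequality the inner integral is at most $\int_\T e^{-yv(x)}\d x$.
Therefore $D_\lambda\le\int_\T\d x/v(x)=1$.
As $u\to\infty$, the kernel $K_u$ tends to zero uniformly away from the origin, so
$K_u*v\to v$.
The integrand in \eqref{eqD} is at most $e^{-y\min v}$, so dominated convergence gives
$D_\lambda\to\int_\T\d\theta/v(\theta)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrCompare}]
Let $0<\alpha<\pi$ and $\lambda=2(\pi^2-\alpha^2)/\sigma^2$.
Applying \eqref{eqQuotient} to $H(\phi)=\lambda e^{-\lambda\En(\phi)}\mathbf 1_A([\phi])$,
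we get
\begin{equation}\label{eqKey}
\int_A D_\lambda\d\M
=\frac{2(\pi^2-\alpha^2)}{\sqrt{2\pi}\,\sigma^3}\,
\E\Big[\mathbf 1_A([\phi_\sigma])\,e^{2\alpha^2\En(\phi_\sigma)/\sigma^2}\Big].
\end{equation}
Take $A=\X$ and let $\alpha\to\pi$.
By Proposition~\ref{prpLaplace} and Lemma~\ref{lmmHaar}, this recovers the known value
$\ZZ=(2\pi)^{3/2}\sigma^{-3}e^{2\pi^2/\sigma^2}$.
Dividing \eqref{eqKey} by $\ZZ$, we obtain
\begin{equation}\label{eqKeyNorm}
\int_A D_\lambda\d\Pm
=\frac{\pi^2-\alpha^2}{2\pi^2}\,e^{-2\pi^2/\sigma^2}\,
\E\Big[\mathbf 1_A([\phi_\sigma])\,e^{2\alpha^2\En(\phi_\sigma)/\sigma^2}\Big].
\end{equation}

We use this identity twice.
First, with $A=\X$ and $\sigma\ge1$, it gives
\[
\int_\X D_\lambda\d\Pm\ \ge\ m(\alpha):=
\frac{\alpha(\pi^2-\alpha^2)}{2\pi^2\sin\alpha}\,e^{-2(\pi^2-\alpha^2)}.
\]
The number $m(\alpha)$ does not depend on $\sigma$, and $m(\alpha)\to1$ as $\alpha\to\pi$.

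Second, let $\gamma=\sqrt{\pi\alpha}<\pi$.
H\"older's inequality with exponent $\pi/\alpha$ and Proposition~\ref{prpLaplace} for
$\gamma$ bound the expectation in \eqref{eqKeyNorm} by
$\Wm(A)^{1-\alpha/\pi}(\gamma/\sin\gamma)^{\alpha/\pi}e^{2\alpha^2/\sigma^2}$.
Hence
\[
\int_A D_\lambda\d\Pm\le\frac{\gamma}{\sin\gamma}\,\Wm(A)^{1-\alpha/\pi}.
\]

Since $D_\lambda\le1$, the two bounds give
\[
\Pm(A)\le\int_\X(1-D_\lambda)\d\Pm+\int_A D_\lambda\d\Pm
\le1-m(\alpha)+\frac{\gamma}{\sin\gamma}\,\Wm(A)^{1-\alpha/\pi}.
\]
Let $\omega(\delta)$ be the infimum over $\alpha$ of the right-hand side, with $\delta$ in
place of $\Wm(A)$.
Letting first $\delta\to0$ and then $\alpha\to\pi$ shows that $\omega(\delta)\to0$.
\end{proof}

\begin{lmm}\label{lmmRotation}
The measure $\Pm$ is invariant under $\phi\mapsto\phi^s$ for every $s$.
\end{lmm}

\begin{proof}
The process $b(s+\cdot)-b(s)$ is again a standard Brownian bridge, and given $b$ the point
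$\phi_\sigma(s)$ is uniform on $\T$.
So $\Wm$ is invariant.
Also $\En(\phi^s)=\En(\phi)$.
By \eqref{eqKeyNorm} the measure $D_\lambda\d\Pm$ is invariant, and we let $\lambda\to0$.
\end{proof}

\section{Local structure proofs}\label{sectLocal}

Throughout this section $\sigma,\beta\to\infty$ along a sequence with
$\sigma^2/\beta\to\varkappa^2$.

\subsection{Change of gauge}

For the Brownian bridge the natural magnification is the affine one,
\[
\Lin^\beta_\phi(t)=\beta\,\frac{\phi(t/\beta)-\phi(0)}{\phi'(0)} .
\]
The following deterministic lemma compares it with $\F^\beta_\phi$.

\begin{lmm}\label{lmmGauge}
Let $\beta_n\to\infty$ and $\phi_n\in\Diff^1(\T)$.
Suppose that $f_n=\Lin^{\beta_n}_{\phi_n}$ converges in $C^1(\R)$ to a function $f$ with
$f(\pm\infty)=\pm\infty$.
Then $\F^{\beta_n}_{\phi_n}\to f$ in $C^1(\R)$.
\end{lmm}

\begin{proof}
We omit the index $n$ from $\phi$ and $\beta$, and we may assume that $\phi(0)=0$.
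Put $a=\phi'(0)$ and $c=\cot(\pi\phi(1/2))$.
The elements of $G$ which fix $0$ are the increasing affine maps in the coordinate
$\cot\pi x$.
So \eqref{eqGauge} means that $\Phi_\phi=g\circ\phi$, where
\[
\cot(\pi g(x))=a\,(\cot\pi x-c).
\]
Differentiating, we find
\begin{equation}\label{eqDerivative}
(\F^\beta_\phi)'(t)=\frac{f_n'(t)}{(\cos\pi x-c\sin\pi x)^2+a^{-2}\sin^2\pi x},
\qquad
x=\phi(t/\beta)=\frac{a}{\beta}\,f_n(t).
\end{equation}
Let $R_n=\min|f_n(\pm\beta/2)|$.
Since $f_n$ is increasing, $\liminf R_n\ge\min|f(\pm T)|$ for every $T>0$, and so
$R_n\to\infty$.
The distance from $\phi(1/2)$ to the integers is
$d=\min|\phi(\pm1/2)|=aR_n/\beta\le1/2$.
Thus $|c|=\cot\pi d\le1/(\pi d)$ and $|x|=d\,|f_n(t)|/R_n$.
It follows that
\[
|x|\le\frac{|f_n(t)|}{R_n},\qquad
|c\sin\pi x|\le\frac{|f_n(t)|}{R_n},\qquad
\frac{|\sin\pi x|}{a}\le\frac{\pi|f_n(t)|}{\beta}.
\]
All three bounds tend to zero locally uniformly in $t$.
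Hence the denominator in \eqref{eqDerivative} tends to $1$ locally uniformly.
Since $\F^\beta_\phi(0)=0=f(0)$, the lemma follows.
\end{proof}

\subsection{Local limit of the Brownian bridge}

\begin{lmm}\label{lmmPair}
Let $s_1,s_2\in(0,1)$ be distinct.
Under $\Wm$, the pair $\big(\F^\beta_{\phi^{s_1}},\F^\beta_{\phi^{s_2}}\big)$ converges in
law to $\Minf\otimes\Minf$.
\end{lmm}

\begin{proof}
For $\phi=\phi_\sigma$ we have $\Lin^\beta_{\phi^{s_j}}=\Q_{\xi_j}$, where
$\xi_j(u)=\sigma\big(b(s_j+u/\beta)-b(s_j)\big)$.
Write $b(t)=B(t)-tB(1)$ on $[0,1]$, with $B$ a standard Brownian motion, and fix $T>0$.
For large $\beta$ the two intervals $[s_j-T/\beta,s_j+T/\beta]$ are disjoint and lie in
$(0,1)$.
For $|u|\le T$ we then have
\[
\xi_j(u)=\sigma\big(B(s_j+u/\beta)-B(s_j)\big)-\frac{\sigma}{\beta}\,uB(1).
\]
For $j=1,2$ the first terms are independent two-sided Brownian motions on $[-T,T]$, of
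variance $\sigma^2/\beta\to\varkappa^2$.
The last term tends to zero uniformly, because $\sigma/\beta\to0$.
The map $\Q:C(\R)\to C^1(\R)$ is continuous, so
$\big(\Lin^\beta_{\phi^{s_1}},\Lin^\beta_{\phi^{s_2}}\big)$ converges in law to
$\Minf\otimes\Minf$.

The function $\Lin^\beta_\phi$ determines $\phi-\phi(0)$, and hence $\F^\beta_\phi$.
By Skorokhod's representation theorem we may therefore assume that the convergence is
almost sure.
Brownian motion almost surely spends infinite time above zero, so $f(\pm\infty)=\pm\infty$
for $\Minf$-almost every $f$.
It remains to apply Lemma~\ref{lmmGauge} to each coordinate.
\end{proof}

\subsection{Proof of Theorem~\ref{thrLocal}}

\begin{proof}
Let $H$ be a bounded continuous function on $C^1(\R)$ with $\int H\d\Minf=0$.
We must show that $\int H(\F^\beta_\phi)\d\Pm\to0$.
Consider the function on $\X$ given by
\[
\overline H_\beta(\phi)=\int_0^1H\big(\F^\beta_{\phi^s}\big)\d s .
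\]
By Lemma~\ref{lmmPair} and bounded convergence,
\[
\int\overline H_\beta^{\,2}\d\Wm
=\int_0^1\!\int_0^1\Big[\int H\big(\F^\beta_{\phi^{s_1}}\big)\,
H\big(\F^\beta_{\phi^{s_2}}\big)\d\Wm\Big]\d s_1\d s_2\longrightarrow0 .
\]
So $\Wm(|\overline H_\beta|>\eps)\to0$ for every $\eps>0$.
By Theorem~\ref{thrCompare}, also $\Pm(|\overline H_\beta|>\eps)\to0$.
Since $|\overline H_\beta|\le\sup|H|$, Lemma~\ref{lmmRotation} gives
\[
\int H(\F^\beta_\phi)\d\Pm=\int\overline H_\beta\d\Pm\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{rmrk}
The proof gives more than Theorem~\ref{thrLocal}.
For every bounded continuous $H$, the spatial average
$\int_0^1H(\F^\beta_{\phi^s})\d s$ along a single sample converges to $\int H\d\Minf$ in
$\Pm$-probability.
\end{rmrk}

\section{Global structure proofs}\label{sectGlobal}

In this section all the diffeomorphisms $\phi_\sigma$ in \eqref{eqBridge} are built from
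the same bridge $b$.
For $s_1<s_2<s_3<s_4<s_5=s_1+1$ put
\[
\ell_j=\phi(s_{j+1})-\phi(s_j),\qquad d_j=\sin\pi\ell_j,\qquad
\chi(\phi)=\frac{d_1d_3}{d_2d_4},\qquad m_j=\max_{[s_j,s_{j+1}]}b .
\]
The numbers $2d_j$ are the sides of the quadrilateral with vertices $e^{2\pi i\phi(s_j)}$.
Thus $\chi$ is the modulus of a cross-ratio, and it is $G$-invariant.

The maxima of Brownian motion over two fixed non-overlapping intervals are almost surely
different, and a fixed time is almost surely not a one-sided local maximum
\cite[Chapter~2]{MP}.
Both facts carry over to $b$, because on any arc of length less than $1$ the law of its
increments is absolutely continuous with respect to Wiener measure.
In particular $m_1,\dots,m_4$ are almost surely distinct.

\begin{lmm}\label{lmmCross}
Almost surely, as $\sigma\to\infty$, we have $\chi(\phi_\sigma)\to0$ if the smallest $m_j$
has odd index, and $\chi(\phi_\sigma)\to\infty$ otherwise.
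\end{lmm}

\begin{proof}
A cyclic shift of the indices inverts $\chi$, so we may assume that $m_1$ is the smallest.
By Laplace's method $\sigma^{-1}\log(\ell_1/\ell_j)\to m_1-m_j<0$ for $j=2,3,4$.
Hence $\ell_1/\ell\to0$, where $\ell=\min(\ell_2,\ell_3,\ell_4)$.
We have $d_1\le\pi\ell_1$.
Also $d_2,d_4\ge2\ell$, because $\ell_2,\ell_4\in[\ell,1-\ell]$.
The triangle inequality $d_3\le d_1+d_2+d_4$ now gives
\[
\chi\le\frac{d_1}{d_2}\cdot\frac{d_1}{d_4}+\frac{d_1}{d_4}+\frac{d_1}{d_2}
\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrJumpsBound}]
We may assume that $\eps<1/4$.
Put $\delta=\sin^2\pi\eps$, and let $A$ be the set of classes such that
$\chi\notin[\delta,1/\delta]$ for every quadruple taken from $t_1,\dots,t_N$.
By Lemma~\ref{lmmCross}, $\Wm(A)\to1$.
By Theorem~\ref{thrCompare}, $\Pm(A)\to1$.

Suppose that a representative increases by more than $\eps$ on four of the intervals, and
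let $s_1,\dots,s_4$ be their left endpoints.
Then every $\ell_j$ lies in $(\eps,1-\eps)$, so $\chi\in[\delta,1/\delta]$ and the class is
not in $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrJumpsExist}]
Let $\psi_\sigma$ be the representative of $[\phi_\sigma]$ which fixes $0$, $1/3$ and
$2/3$.
For $t\in(0,1/3)$ and the quadruple $(0,t,1/3,2/3)$,
\[
\chi(\phi_\sigma)=\frac{\sin(\pi\psi_\sigma(t))}{\sin\big(\pi[1/3-\psi_\sigma(t)]\big)} .
\]
By Lemma~\ref{lmmCross}, almost surely $\psi_\sigma(t)$ tends to $0$ or to $1/3$ for every
rational $t\in(0,1/3)$.
The bridge exceeds $b(0)$ arbitrarily close to $0$ on both sides.
So for $t$ near $0$ we have $m_1<\min(m_2,m_4)$, and the limit is $0$.
Likewise, for $t$ near $1/3$ we have $m_2<\min(m_1,m_3)$, and the limit is $1/3$.

The same argument applies to the other two thirds of the circle.
By monotonicity there are random points $\tau_j\in\big(\frac{j-1}3,\frac j3\big)$,
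$j=1,2,3$, such that
\[
\psi_\sigma\to\tfrac{j-1}{3}\ \text{ on }\big[\tfrac{j-1}3,\tau_j\big),
\qquad
\psi_\sigma\to\tfrac{j}{3}\ \text{ on }\big(\tau_j,\tfrac j3\big].
\]
Let $\delta(\eta)$ be the probability that two of these points are at distance at most
$\eta$ on $\T$.
The points are almost surely distinct, so $\delta(\eta)\to0$ as $\eta\to0$.

The group $G$ is transitive on cyclically ordered triples.
So we can fix $g\in G$ with $g(\frac j3)-g(\frac{j-1}3)>\frac1k-\eps$ for $j=1,\dots,k$.
Almost surely, for all large $\sigma$, the representative $g\circ\psi_\sigma$ increases by
more than $\frac1k-\eps$ on $[\tau_j-\eps,\tau_j+\eps]$ for $j=1,\dots,k$.
Therefore $\limsup_\sigma\Wm(\X\setminus B_{k,\eta,\eps})\le\delta(\eta)$.
By Theorem~\ref{thrCompare}, we may take
$\rho(\eta)=\omega(\delta(\eta)+\eta)+\eta$.
\end{proof}

\appendix
\section{Appendix}

We derive Proposition~\ref{prpLaplace} by the time change commonly used for exponential
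functionals of Brownian motion; see the survey \cite{MY}.
Let $B$ be a standard Brownian motion, $A_t=\int_0^te^{2B_s}\d s$, and let $I_\nu$ be the
modified Bessel function.
We use three classical facts.

\begin{enumerate}
\item Lamperti's relation \cite[Chapter~XI]{RY}.
We have $e^{B_t}=R_{A_t}$, where $R$ is a two-dimensional Bessel process started at $1$.
The inverse of $A$ is $C_u=\int_0^uR_s^{-2}\d s$.

\item The heat kernel of the radial oscillator (\cite{PY}, \cite[Chapter~XI]{RY}).
For $u,c,\nu>0$,
\[
\E\Big[e^{-\frac{\nu^2}{2}C_u-\frac{c^2}{2}\int_0^uR_s^2\d s};\,R_u\in\d r\Big]
=\frac{cr}{\sinh cu}\,e^{-\frac c2(1+r^2)\coth cu}\,
I_\nu\Big(\frac{cr}{\sinh cu}\Big)\d r .
\]

\item The Lipschitz--Hankel integral \cite[Section~13.2]{Wa} and the resolvent of Brownian
motion.
For $\theta,\nu>0$,
\[
\int_0^\infty e^{-z\cosh\theta}I_\nu(z)\frac{\d z}{z}=\frac{e^{-\nu\theta}}{\nu}
=\int_0^\infty e^{-\nu^2t/2}\,\frac{e^{-\theta^2/(2t)}}{\sqrt{2\pi t}}\d t .
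\]
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prpLaplace}]
Fix $w>0$.
Put $Y_t=A_t^{-2}\int_0^te^{4B_s}\d s$, and let $p(t,y)$ be the continuous density defined
by $\E[e^{-w^2Y_t/2};B_t\in\d y]=p(t,y)\d y$.
Define $\theta=\theta(y)>0$ by $\cosh\theta=\cosh y\cosh w$.
For a bounded Borel function $h\ge0$, the time change $u=A_t$ gives
\begin{align*}
\int_0^\infty\! e^{-\nu^2t/2}\int_\R h(y)\,p(t,y)\d y\d t
&=\int_0^\infty\E\Big[\frac{h(\log R_u)}{R_u^2}\,
e^{-\frac{\nu^2}{2}C_u-\frac{w^2}{2u^2}\int_0^uR_s^2\d s}\Big]\d u\\
&=\frac{w}{\sinh w}\int_\R h(y)\int_0^\infty e^{-z\cosh\theta}I_\nu(z)\frac{\d z}{z}\d y .
\end{align*}
In the second line we used the second fact with $c=w/u$, and substituted $r=e^y$ and
$z=wr/(u\sinh w)$.
By the third fact and uniqueness of the Laplace transform,
\[
p(t,y)=\frac{w}{\sinh w}\,\frac{e^{-\theta^2/(2t)}}{\sqrt{2\pi t}} .
\]
Take $y=0$ and $t=\sigma^2/4$.
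Given $B_t=0$, the process $(2B_{ts})_{s\in[0,1]}$ has the law of $\sigma b$, so $Y_t$ has
the law of $4\En(\phi_\sigma)/\sigma^2$.
Hence
\[
\E\,e^{-2w^2\En(\phi_\sigma)/\sigma^2}=\frac{w}{\sinh w}\,e^{-2w^2/\sigma^2}.
\]
The right-hand side is analytic in $w^2$ on the half-plane $\operatorname{Re}w^2>-\pi^2$.
The Laplace transform of a positive measure is singular at its abscissa of convergence
\cite[Chapter~II, Theorem~5b]{Wi}.
So the identity extends to $w^2=-\alpha^2$ for $0<\alpha<\pi$.
\end{proof}

\end{document}
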